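\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\re{{\rm Re}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Sparse critical points and a converse\\ to the Denjoy-Carleman-Ahlfors theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a meromorphic function in the plane of order $\rho$, where $1/2<\rho\le\infty$, whose multiple points $c$ satisfy $\sum |c|^{-1/2}<\infty$. It is shown that the inverse function has exactly $2\rho$ transcendental singularities. This extends the theorem of Nevanlinna and Elfving to functions with infinitely many multiple points, with no assumption on the critical values. The convergence condition is best possible: any prescribed divergence permits an entire function of infinite order with just one transcendental singularity. The method also determines the order of every function which has finitely many critical values, bounded multiplicities and finitely many transcendental singularities.\\
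MSC 2020: 30D35, 30D30.
\end{abstract}

\section{Introduction}

Let $f$ be a transcendental meromorphic function in the plane, and let $D(a,\delta)$ be the disc of centre $a$ and radius $\delta$ in the chordal metric $\chi$. A transcendental singularity $\xi$ of $f^{-1}$ over $a$ is a nested family of components $U(\xi,\delta)$ of the sets $f^{-1}(D(a,\delta))$, $\delta>0$, with empty intersection \cite{BE,Nev}. These components are called the neighbourhoods of $\xi$, and there is a path to infinity on which $f\to a$ and which eventually lies in each of them. Write $p$ for the number of transcendental singularities and $\rho$ for the order of $f$. Either may be infinite, and infinite cardinals are not distinguished. Multiple points, including multiple poles, are always counted $m-1$ times if they have multiplicity $m$. Their integrated counting function is $N_1(r)$ and their exponent of convergence is $\lambda$.

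The growth of $f$ restricts the number of singularities. By the Denjoy-Carleman-Ahlfors theorem there are at most $\max\{1,2\rho\}$ direct singularities \cite{Nev}, and Bergweiler and Eremenko \cite{BE} showed that the same bound holds for $p$ if $f$ has finitely many critical values. The classical result in the opposite direction is the following.

\begin{thm}[\cite{elf,Nev2}]\label{thmNE}
If $f$ has finitely many multiple points and $p<\infty$, then the Schwarzian derivative
$$
S_f=\frac{f'''}{f'}-\frac32\left(\frac{f''}{f'}\right)^2
$$
is rational, and $\rho=p/2$.
\end{thm}

The substance of this theorem is that $f$ has finite order, since the rest then follows from the lemma of the logarithmic derivative and asymptotic integration. Two lines of work allow infinitely many multiple points. The first assumes a bound on the growth from the outset. Eremenko \cite{Er2}, extending Drasin's solution \cite{Dra} of F.~Nevanlinna's conjecture, proved that if $f$ has finite lower order and $N_1(r)=o(T(r,f))$, then $2\rho$ is an integer and the deficiencies have sum $2$. An analogue for holomorphic curves, again of finite lower order, is given in \cite{EZ}.

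The second line restricts the critical values instead. Langley \cite{La} considered functions with finitely many critical values, bounded multiplicities and $p<\infty$. He proved that if $S_f$ is transcendental then $\infty$ is not a Borel exceptional value of $S_f$, and the inverse of $S_f$ has no direct singularity over $\infty$ (see also \cite{La2}). This gives a new proof of Theorem \ref{thmNE}, but no bound for the order when there are infinitely many multiple points.

The present paper determines how many multiple points can be allowed when neither restriction is imposed.

\begin{thm}\label{thm1}
Let $f$ be a meromorphic function in the plane of order $\rho$, with $1/2<\rho\le\infty$, and suppose that its non-zero multiple points $c$ satisfy
\begin{equation}\label{sparse}
\sum_c |c|^{-1/2}<\infty .
\end{equation}
Then $f^{-1}$ has exactly $2\rho$ transcendental singularities, and $2\rho\in\{2,3,\ldots\}\cup\{\infty\}$.
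\end{thm}

In particular, (\ref{sparse}) and $p<\infty$ imply that $f$ has finite order, so that $T(r,S_f)=N(r,S_f)+O(\log r)$. This contains the rationality of $S_f$ in Theorem \ref{thmNE}. A lower bound on $\rho$ is needed for the formula $p=2\rho$: condition (\ref{sparse}) is automatic for $\rho<1/2$, and in that range every value can be asymptotic \cite{Er1}. The next theorem shows that (\ref{sparse}) cannot be replaced by any weaker bound on the counting function of the multiple points.

\begin{thm}\label{thm2}
Let $0<r_1\le r_2\le\ldots$, with $r_n\to\infty$ and $\sum r_n^{-1/2}=\infty$. Then there exists an entire function $f$ of infinite order whose critical points, arranged by non-decreasing modulus, satisfy $|c_n|\ge r_n$ for all $n$, and whose inverse has exactly one transcendental singularity.
\end{thm}

For the class studied in \cite{La} no sparseness condition is required.

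\begin{thm}\label{thm3}
Let $f$ be a transcendental meromorphic function in the plane with finitely many critical values, multiple points of bounded multiplicity, and $p<\infty$. Then the following hold.\\
(a) The order is $\rho=\max\{\lambda,p/2\}$.\\
(b) If $N_1(r)=o(T(r,f))$ then $f$ has finite order $\rho=p/2$.\\
(c) If $S_f$ is transcendental then its Nevanlinna deficiency $\delta(\infty,S_f)$ is zero.
\end{thm}

By (b), Eremenko's theorem holds in this class without the hypothesis of finite lower order. Part (a) contains Langley's result on Borel exceptional values, since either $\lambda=\infty$ or $m(r,S_f)=O(\log r)$. His result on direct singularities of the inverse of $S_f$ is not considered here.

The proofs use no differential equation. The main step shows that a point at which the spherical derivative is very small lies in a correspondingly small neighbourhood of a transcendental singularity. It is based on the method of the Ahlfors-Schwarz lemma \cite{Ahl}, applied to a metric which vanishes at the critical points as in \cite{Kr}. The exponent $1/2$ comes from the Green function of a slit plane, and it also occurs in Hayman's extension \cite{HayI} of Iversen's theorem to functions with few poles. The singularities are then counted by passing to subharmonic limits, following the potential-theoretic approach of Eremenko and Sodin (see \cite{Er2}). The Jordan curve argument in Lemma \ref{lower} is adapted from \cite{La}.

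\section{The capture property}

Let $B(a,r)$ denote a Euclidean disc, and let $\M(r,u)$ be the mean of $u$ over $|z|=r$. The chordal metric is normalised by $\chi(w,0)=|w|/\sqrt{1+|w|^2}$. Write $f^\#=|f'|/(1+|f|^2)$, and let $T(r)$ be the Ahlfors-Shimizu characteristic of $f$. If $\nu$ and $n_a$ are the counting measures of the multiple points and the $a$-points, then
\begin{equation}\label{lap}
\Delta\log\frac1{f^\#}=4(f^\#)^2-2\pi\nu,\qquad
\Delta\log\frac1{\chi(f,a)}=2(f^\#)^2-2\pi n_a .
\end{equation}
Hence Jensen's formula gives, for $r\ge1$,
\begin{equation}\label{jensen}
\M\left(r,\log\frac1{f^\#}\right)=2T(r)-N_1(r)+O(1),\quad
\M\left(r,\log\frac1{\chi(f,a)}\right)\le T(r)+O(1).
\end{equation}
Let $d(z)\in[0,\infty]$ be the distance from $z$ to the set of multiple points.

\begin{definition}\label{defcap}
Let $\Xi$ be a set of transcendental singularities of $f^{-1}$ and let $\kappa>0$. Then $f$ has the capture property for $\Xi$, with exponent $\kappa$, if there exist $M\ge0$ and a Borel function $\Theta\ge0$ with $\M(r,\Theta)=O(r^\kappa)$ for which the following holds. Whenever $z$ is large, is not a multiple point, and satisfies
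$$
\delta(z):=f^\#(z)\exp\left(\Theta(z)+M\log^+\frac{|z|}{d(z)}\right)<1,
$$
there exists $\xi\in\Xi$ with $z\in U(\xi,\delta(z))$.
\end{definition}

The following version of P\'olya peaks covers finite and infinite order together. For peaks of this kind in infinite order see \cite{BB}.

\begin{lem}\label{peaks}
Let $0<\beta<\rho$. Then there exist $r_k\to\infty$ and $\sigma_k$ such that
\begin{equation}\label{peak}
T(r_k)\ge r_k^\beta,\quad \beta\le\sigma_k\le T(r_k),\quad
T(r_ke^{t/\sigma_k})\le(1+o(1))e^tT(r_k),
\end{equation}
the last estimate holding locally uniformly for $t\in\R$.
\end{lem}
\textit{Proof.} Put $\phi(x)=\log T(e^x)-\beta x$, and choose $X_k\ge1$ with $\phi(X_k)\ge k+k\log(X_k+1)$. Let $x_k$ maximise $\phi(x)+k\log(X_k+1-x)$ on $[0,X_k+1)$, and set
$$
r_k=e^{x_k},\quad d_k=X_k+1-x_k,\quad \sigma_k=\beta+k/d_k .
$$
Comparison with $x=X_k$ gives $\phi(x_k)\ge k$ and $d_k^{-k}\le T(r_k)$. Thus $r_k\to\infty$, and the first two assertions hold for large $k$. If $t$ is bounded and $h=t/\sigma_k$, then $|h|/d_k\le|t|/k$, and so
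$$
\phi(x_k+h)-\phi(x_k)\le-k\log(1-h/d_k)=kh/d_k+O(1/k).
$$
Adding $\beta h$ gives the last assertion.
\hfill$\Box$
\vspace{.1in}

Theorems \ref{thm1} and \ref{thm3} will both be deduced from the next result.

\begin{thm}\label{thmmain}
Suppose that $f$ has the capture property for a finite set $\Xi$, with exponent $\kappa$. Let $\kappa<\beta<\rho$, let $r_k$ and $\sigma_k$ be as in Lemma \ref{peaks}, and assume that
\begin{equation}\label{small}
N_1(r_ke^{t/\sigma_k})=o(T(r_k))\quad\hbox{for each fixed } t\in\R .
\end{equation}
Then every transcendental singularity belongs to $\Xi$, and $p\ge\max\{2,2\beta\}$.
\end{thm}

\section{A criterion for the existence of a singularity}

For a simply connected domain $\Omega\ne\C$, let $g_\Omega$ be the Green function and let $\eta_\Omega$ be the density of the hyperbolic metric, normalised by $\Delta\log\eta_\Omega=4\eta_\Omega^2$.

\begin{lem}\label{green}
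If $z,c\in\Omega$ and $z^*\in\C\setminus\Omega$, then
$$
\eta_\Omega(z)\ge\frac1{4|z-z^*|},\qquad
g_\Omega(z,c)\le 2\,{\rm arsinh}\sqrt{\frac{|z-z^*|}{|z-c|}}\le2\sqrt{\frac{|z-z^*|}{|z-c|}} .
$$
\end{lem}
\textit{Proof.} The first inequality is Koebe's quarter theorem. On integration it shows that the hyperbolic distance $\ell$ from $z$ to $c$ satisfies $4\ell\ge\log(1+|z-c|/|z-z^*|)$. Now use $g_\Omega(z,c)=\log\coth\ell$.
\hfill$\Box$
\vspace{.1in}

Call a transcendental singularity \textit{strong} if, for each of its neighbourhoods $U$, there is a non-constant subharmonic function $s$ on $\C$ which vanishes outside $U$ and satisfies $0\le s\le\log^+(1/f^\#)+O(1)$.

\begin{lem}\label{dca}
If $\rho<\infty$ then there are at most $\max\{1,2\rho\}$ strong singularities.
\end{lem}
\textit{Proof.} Take $n\ge2$ strong singularities, with disjoint neighbourhoods and corresponding functions $s_1,\ldots,s_n$. The subharmonic form of the Denjoy-Carleman-Ahlfors theorem \cite[Theorem 8.9]{Hay7} states that, for non-constant subharmonic functions vanishing outside $n$ disjoint domains,
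$$
\liminf_{r\to\infty}r^{-n/2}\max_j\max_{|z|=r}s_j(z)>0 .
$$
Since $f^\#\le|f'/f|$, the lemma of the logarithmic derivative and (\ref{jensen}) give
$\max_{|z|=r}s_j\le3\M(2r,s_j)\le6T(2r)+O(\log r)$. Hence $n\le2\rho$.
\hfill$\Box$

\begin{lem}\label{key}
Let $h=A\circ f$, where $A$ is a M\"obius transformation. Let $\Omega\ne\C$ be simply connected, and put $G(z)=\sum g_\Omega(z,c)$, summed over the multiple points in $\Omega$. Let $U$ be a component of $\{|h|<1\}$ whose closure in $\C$ lies in $\Omega$, and let $\eta>0$ be smooth, with $\Delta\log\eta=4\eta^2$, on a neighbourhood of that closure. Suppose that $z_0\in U$ satisfies
\begin{equation}\label{keyhyp}
h(z_0)=0,\qquad |h'(z_0)|<\eta(z_0)e^{-G(z_0)} .
\end{equation}
Then $U$ contains a neighbourhood of a transcendental singularity. If $\eta$ is bounded on $U$ then this singularity may be chosen to be strong.
\end{lem}
\textit{Proof.} By (\ref{keyhyp}) the series for $G$ converges at $z_0$. The logarithmic singularities of $G$ and $\log|h'|$ cancel, so
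$$
Y=\log\eta-G-\log|h'|
$$
extends smoothly to a neighbourhood of the closure of $U$. Given a disc $B(b,\delta)\subseteq B(0,1)$ and a component $V\subseteq U$ of its pre-image under $h$, define on $V$
$$
s=Y+\log\frac{\delta^2-|h-b|^2}{\delta}=\log\frac{\eta e^{-G}}{\eta_1},
\qquad \eta_1=\frac{\delta|h'|}{\delta^2-|h-b|^2}.
$$
Then $\Delta s=4(\eta^2-\eta_1^2)$, which is positive where $s>0$ because $G\ge0$. Also $s\to-\infty$ at every finite boundary point of $V$. Therefore $s^+$, extended by zero, is subharmonic on $\C$. If $s$ is positive somewhere then, by Liouville's theorem, $s$ is unbounded above and $V$ is unbounded.

Start with $b_0=0$, $\delta_0=1$ and $V_0=U$. The corresponding function $s_0$ is positive at $z_0$. Suppose that $b_n,\delta_n,V_n$ have been chosen and that $s_n$ is positive somewhere. Take $z_{n+1}\in V_n$ with $s_n(z_{n+1})>\log4$, put
$$
b_{n+1}=h(z_{n+1}),\qquad \delta_{n+1}=\tfrac12\left(\delta_n-|b_{n+1}-b_n|\right),
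$$
and let $V_{n+1}$ be the component of $h^{-1}(B(b_{n+1},\delta_{n+1}))$ containing $z_{n+1}$. Since
$$
s_n(z_{n+1})\le Y(z_{n+1})+\log(4\delta_{n+1})=s_{n+1}(z_{n+1})+\log4,
$$
the function $s_{n+1}$ is positive somewhere, and the construction continues.

Each disc is relatively compact in its predecessor, and the discs shrink to a point $b$. The $V_n$ are nested and unbounded. They have no common point, because such a point would be a $b$-point of $h$, and $V_n$ would then be bounded for large $n$. Thus they determine a transcendental singularity, each of whose neighbourhoods contains some $V_n$. Finally, $s_n\le\log(\eta/|h'|)$, and $f^\#\le C|h'|$ for a constant $C$. Hence the singularity is strong if $\eta$ is bounded on $U$.
\hfill$\Box$

\section{Two classes with the capture property}

Suppose first that (\ref{sparse}) holds, and put $\Lambda(z)=\sum|z-c|^{-1/2}$, summed over all multiple points. The mean of $|z-c|^{-1/2}$ over $|z|=r$ is at most a constant multiple of $\max\{r,|c|\}^{-1/2}$. Hence
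\begin{equation}\label{Lam}
\M(r,\Lambda)=O(1),\qquad N_1(r)=O(r^{1/2}).
\end{equation}
To apply Lemma \ref{key} it is necessary to place $U$ in a simply connected domain other than $\C$. The next lemma provides such domains.

\begin{lem}\label{two}
Under the hypotheses of Theorem \ref{thm1}, the function $f$ has two distinct asymptotic values.
\end{lem}
\textit{Proof.} Take $r$ such that $r$ and $T(r)/r^{1/2}$ are both large, and put $\delta=e^{-T(r)/2}$. By (\ref{jensen}) and (\ref{Lam}) there is a non-multiple point $z_0$ with
$$
|z_0|=r,\qquad f^\#(z_0)\le\delta^2\exp(-3r^{1/2}\Lambda(z_0)).
$$
Fix, independently of $r$, two non-multiple points at which $f$ takes different values. One of them, $z_1$, has $\chi(f(z_0),f(z_1))$ bounded below independently of $r$. Choose a M\"obius transformation $A$, from a fixed compact family, such that $g=A\circ f$ has $g(z_0)=0$ and $g(z_1)=\infty$. Put $h_0=g/\delta$ and $h_1=4\delta/g$. Since $\Lambda(z_1)=O(1)$ and $T(r)/r^{1/2}$ is large,
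\begin{equation}\label{hj}
h_j(z_j)=0,\qquad |h_j'(z_j)|<\frac1{8r}\exp(-3r^{1/2}\Lambda(z_j))\qquad(j=0,1).
\end{equation}

Let $U_j$ and $V_j$ be the components of $\{|h_j|<1\}$ and $\{|h_j|<2\}$ containing $z_j$. Then $V_0\cap V_1=\emptyset$. Let $\Omega_j$ be the union of $V_j$ and the interiors of all Jordan curves in $V_j$, which is a simply connected domain. If $z_{1-j}\notin\Omega_j$, then (\ref{hj}) and Lemma \ref{green}, with $z^*=z_{1-j}$, show that Lemma \ref{key} applies to $h_j$ with $\eta=\eta_{\Omega_j}$. In this case $U_j$ contains a neighbourhood of a singularity.

If instead $z_{1-j}\in\Omega_j$, then $V_{1-j}$ lies inside a Jordan curve in $V_j$. This cannot happen for both values of $j$. So for some $j$ the set $U_j$ contains a neighbourhood of a singularity. But then $V_j$ is unbounded, which forces $z_j\notin\Omega_{1-j}$, and $U_{1-j}$ also contains a neighbourhood of a singularity. The two singularities lie over different values.
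\hfill$\Box$

\begin{lem}\label{cap1}
Under the hypotheses of Theorem \ref{thm1}, the function $f$ has the capture property for the set of strong singularities, with exponent $1/2$.
\end{lem}
\textit{Proof.} Let $b_1,b_2$ be distinct asymptotic values, and let $0<8\varepsilon<\chi(b_1,b_2)$. Choose simple arcs $\Gamma_i$ from points $z_i^*$ to infinity, and $R>0$, such that $\chi(f,b_i)<\varepsilon$ on $\Gamma_i\cup B(z_i^*,2R)$. In Definition \ref{defcap} take
$$
M=0,\qquad \Theta(z)=3|z|^{1/2}\Lambda(z)+4\log^+|z| .
$$
Let $z$ be large and not a multiple point, with $\delta(z)<1$, and put $\delta'=\delta(z)/|z|<\varepsilon$. Let $U$ be the component of $f^{-1}(D(f(z),\delta'))$ containing $z$. A rotation of the sphere followed by a dilation gives $h=A\circ f$ such that $U$ is a component of $\{|h|<1\}$, with $h(z)=0$ and
$$
|h'(z)|\le f^\#(z)/\delta'=|z|^{-3}\exp(-3|z|^{1/2}\Lambda(z)).
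$$
Choose $i$ with $\chi(f(z),b_i)>4\varepsilon$. Then the closure of $U$ does not meet $\Gamma_i\cup B(z_i^*,2R)$. By Lemma \ref{green}, the hypotheses of Lemma \ref{key} hold with
$$
\Omega=\C\setminus\Gamma_i,\qquad \eta(\zeta)=\frac{R}{|\zeta-z_i^*|^2-R^2},
$$
and $\eta$ is bounded on $U$. Thus $U$ contains a neighbourhood of a strong singularity $\xi$, and $z\in U\subseteq U(\xi,2\delta')\subseteq U(\xi,\delta(z))$.
\hfill$\Box$

\begin{lem}\label{cap2}
Under the hypotheses of Theorem \ref{thm3}, the function $f$ has the capture property for the set of all transcendental singularities, with any exponent $\kappa>0$.
\end{lem}
\textit{Proof.} Let $M$ bound the multiplicities and take $\Theta(z)=3\log^+|z|$. Fix two points at which $f$ takes different values. Choose $\varepsilon$ so small that a disc of chordal radius $2\varepsilon$ contains at most one of these values, and at most one of the finitely many singular values.

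Define $\delta'$, $U$ and $h$ as in the previous proof, and let $\Omega$ be the component of $f^{-1}(D(f(z),2\varepsilon))$ containing $z$. By the classification of coverings of a punctured disc \cite[p.287]{Nev}, the domain $\Omega$ is simply connected and contains at most one multiple point. It also omits one of the two fixed points. Lemma \ref{green} gives $\eta_\Omega(z)\ge1/(8|z|)$ and $G(z)\le M\log^+(|z|/d(z))+O(1)$. So Lemma \ref{key} applies with $\eta=\eta_\Omega$, and the proof ends as before.
\hfill$\Box$

\section{A lemma on subharmonic functions}

Write $\tau=t+iy$, and put
$$
\omega(\tau)=(1+|t|)^{-5/4}(1+|y|)^{-5/4},\qquad \Sigma_j=\{\tau:|y-j\pi|<\pi/2\}\quad(j\in\Z).
$$
Integrals in which no measure is shown are with respect to area. The hypotheses of the next lemma are of the type used in \cite{Er2}. They also arise for segregated densities \cite{CTV}, and the minimising property which appears in the proof is known in that setting \cite{WZ}.

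\begin{lem}\label{limit}
Let $u_a$, for $a$ in a finite set $E$, be non-negative locally integrable functions on $\C$ with $u_au_b=0$ for $a\ne b$, and put $v=\sum u_a$. Suppose that $v$ and each $h_a=v-2u_a$ agree almost everywhere with subharmonic functions, and that
\begin{equation}\label{weight}
0<\int_\C v\,e^{-t}\omega<\infty .
\end{equation}
Then, after a translation of $\tau$, one has $v=|\re e^\tau|$. Moreover, there exist $a_j\in E$ with $a_j\ne a_{j+1}$ such that $v=u_{a_j}$ on $\Sigma_j$.
\end{lem}
\textit{Proof.} Take the subharmonic representatives of $v$ and the $h_a$. Since $|h_a|=v$ almost everywhere, they are locally bounded, and so every point is a Lebesgue point for each of them. With $u_a=(v-h_a)/2$, the algebraic relations between these functions therefore hold everywhere. The set $\{u_a>0\}=\{h_a<0\}$ is open, and on it $u_a=v=-h_a$ is harmonic. At a zero of $v$, upper semicontinuity gives continuity. Thus each $u_a$ is continuous and subharmonic, and hence belongs to $W^{1,2}_{\rm loc}$.

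Let $\psi$ be a diffeomorphism of $\C$ which is the identity outside a compact set, and put $u_a^*=u_a\circ\psi$ and $v^*=v\circ\psi$. Almost everywhere, at most one of the $\nabla u_a^*$ is non-zero, while $|\nabla h_a|=|\nabla v|$ and $\sum\nabla u_a\cdot\nabla h_a=-|\nabla v|^2$. It follows that
$$
|\nabla v^*|^2-|\nabla v|^2\ge2|\nabla v^*||\nabla v|-2|\nabla v|^2
\ge-2\sum_a\nabla(u_a^*-u_a)\cdot\nabla h_a .
$$
The integral of the right-hand side is $2\sum\int(u_a^*-u_a)\,d(\Delta h_a)$. This is non-negative, because $u_a$ vanishes on the support of the positive measure $\Delta h_a$. Hence composition with $\psi$ does not decrease the Dirichlet integral of $v$. Take $\psi(\tau)=\tau+x\phi(\tau)$, where $\phi$ is a complex test function, and differentiate at $x=0$. This gives $\re\int\Phi\,\overline\partial\phi=0$, where $\Phi=(v_t-iv_y)^2$. By Weyl's lemma, $\Phi$ is entire.

The mean value inequality and Caccioppoli's inequality for $v$ give
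$$
|\Phi(\tau)|^{1/2}+v(\tau)\le C\int_{B(\tau,3)}v .
$$
By (\ref{weight}), the entire function $\Psi=e^{-2\tau}\Phi$ is therefore a polynomial with $\int|\Psi|^{1/2}\omega<\infty$. Since $\int_1^\infty t^{1/2-5/4}dt$ diverges, $\Psi$ is constant. The same estimate shows that $v\to0$ as $t\to-\infty$ on each horizontal line. In particular $v$ is not constant, so $\Psi\ne0$, and after a translation $\Phi=e^{2\tau}$.

Now $\nabla v=\pm\nabla\re e^\tau$ almost everywhere, so $v$ is constant along the level curves of $\re e^\tau$. Hence $v$ vanishes on the boundary lines of each $\Sigma_j$. In $\Sigma_j$ it is a function of $x=|\re e^\tau|$ which is convex and non-negative, vanishes at $0$, and has derivative $\pm1$ almost everywhere. This function must be $x$. Each $\Sigma_j$ is connected, and so lies in a single set $\{u_{a_j}>0\}$. If $a_j=a_{j+1}=a$, then $h_a=-|\re e^\tau|$ near the common boundary of the two strips, and this function is not subharmonic.
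\hfill$\Box$

\section{Proof of Theorem \ref{thmmain}}

Let $E$ be the set of values over which the members of $\Xi$ lie, and write $T_k=T(r_k)$. Subsequences will be taken without change of notation, and it may be assumed that $\sigma_k\to\sigma\in[\beta,\infty]$. By (\ref{jensen}), (\ref{peak}), (\ref{small}) and the inequality $\kappa<\beta$, there exist $K_k\to\infty$ and positive $\varepsilon_k\to0$ such that, for $|t|\le K_k+1$ and $r=r_ke^{t/\sigma_k}$, one has $r\ge1$ and
\begin{equation}\label{means}
\M\left(r,\log\frac1{\chi(f,a)}\right)\le3e^tT_k\quad(a\in E),\qquad
\M(r,\Theta)+N_1(r)\le\varepsilon_kT_k .
\end{equation}

The first step is to choose a direction in which to rescale. For real $\theta$ write $z=r_k\exp(i\theta+\tau/\sigma_k)$, and let $\nu_\theta$ be the measure in the $\tau$-plane which counts the pre-images of the multiple points. Put
$$
I_0=\int_{[0,1]^2}\log\frac1{f^\#(z)},\qquad
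I_1=\sum_{a\in E}\int_{|t|\le K_k}e^{-t}\omega\log\frac1{\chi(f(z),a)},
$$
$$
I_2=\int_{|t|\le K_k}\omega\,\Theta(z)+\int_{|t|\le K_k}\omega\,d\nu_\theta ,
$$
and average over $\theta\in[0,2\pi]$. The average of $I_0$ is at least $T_k$ by (\ref{jensen}), and that of $I_1$ is $O(T_k)$ by (\ref{means}). Each multiple point contributes $O(1/\sigma_k)$ to the average of the last integral, and the number which contribute is at most $\sigma_kN_1(r_ke^{(K_k+1)/\sigma_k})$. So the average of $I_2$ is $O(\varepsilon_kT_k)$. Hence there exists $\theta=\theta_k$ for which
\begin{equation}\label{choice}
T_k+I_1+I_2/\varepsilon_k\le CI_0,
\end{equation}
with $C$ independent of $k$. For this $\theta$ write $z=z_k(\tau)$, $\nu_k=\nu_\theta$, $L_k=I_0$ and $F_k=f\circ z_k$, and define
$$
v_k=\frac1{L_k}\log\frac1{f^\#(z)},\quad
u_{a,k}=\frac1{L_k}\log\frac1{\chi(F_k,a)},\quad
\Theta_k=\frac1{L_k}\left(\Theta(z)+M\log^+\frac{|z|}{d(z)}\right).
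$$

\begin{lem}\label{conv}
Along a subsequence, $\Theta_k\to0$ and $v_k\to v$ in $L^1_{\rm loc}$, and $u_{a,k}\to u_a$ in $W^{1,1}_{\rm loc}$, where $v$ and the $u_a$ satisfy the hypotheses of Lemma \ref{limit}.
\end{lem}
\textit{Proof.} By (\ref{peak}) and (\ref{choice}), the $u_{a,k}$ are bounded in $L^1_{\rm loc}$, the measures $\nu_k/L_k$ tend to $0$ on compact sets, and $\log^+\sigma_k=o(L_k)$. A multiple point $c$ with $|z-c|\le|z|/2$ has a pre-image $\tau'$ with $|\tau-\tau'|\le2\sigma_k|z-c|/|z|$. Therefore
$$
\log^+\frac{|z|}{d(z)}\le\log2+\log^+(2\sigma_k)+\int\log^+\frac1{|\tau-\tau'|}\,d\nu_k(\tau'),
$$
and together with (\ref{choice}) this shows that $\Theta_k\to0$ in $L^1_{\rm loc}$.

The capture property implies that, almost everywhere on any given compact set and for large $k$,
\begin{equation}\label{upper}
v_k\le\sum_{a\in E}u_{a,k}+\Theta_k .
\end{equation}
Let $\alpha_k=4(F_k^\#)^2/L_k$, and let $n_{a,k}$ count the $a$-points of $F_k$. Since $\log|z_k'|$ is harmonic, (\ref{lap}) gives
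\begin{equation}\label{lapk}
\Delta v_k=\alpha_k-\frac{2\pi\nu_k}{L_k},\qquad
\Delta(v_k-2u_{a,k})=\frac{4\pi n_{a,k}-2\pi\nu_k}{L_k}.
\end{equation}
On any disc, $v_k$ thus differs from a subharmonic function by a potential which tends to $0$ in $L^1$. The positive parts $v_k^+$ are bounded in $L^1_{\rm loc}$ by (\ref{upper}), and $\int_{[0,1]^2}v_k=1$. The compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hor} gives a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $v$ with $\int_{[0,1]^2}v=1$.

It now follows from (\ref{lapk}) that $\alpha_k$ and $n_{a,k}/L_k$ have locally bounded masses. So the $u_{a,k}$ are bounded in $L^1_{\rm loc}$ and their Laplacians have locally bounded total variation. By the Riesz representation, a subsequence converges in $W^{1,1}_{\rm loc}$. The limits $u_a$ are non-negative, and $v-2u_a$ is subharmonic by (\ref{lapk}). Also $u_au_b=0$ for $a\ne b$, because $\min\{u_{a,k},u_{b,k}\}=O(1/L_k)$.

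Inequality (\ref{upper}) gives $v\le\sum u_a$, and in particular $E$ is not empty. For the reverse inequality use
$$
\frac{F_k^\#}{\chi(F_k,a)}\le|\nabla\log\chi(F_k,a)|+F_k^\# ,
$$
which is verified by rotating $a$ to $0$. The right-hand side has integral $O(L_k)$ over each compact set, and $f^\#(z)\le\sigma_kF_k^\#$ there. By Jensen's inequality, $(u_{a,k}-v_k)^+\to0$ in $L^1_{\rm loc}$. Hence $v\ge\max u_a=\sum u_a$. Finally, (\ref{weight}) follows from (\ref{choice}) and Fatou's lemma.
\hfill$\Box$
\vspace{.1in}

Translate $\tau$ so that the conclusion of Lemma \ref{limit} holds. If $\sigma<\infty$ then the $u_a$ have period $2\pi i\sigma$. In this case $N=2\sigma$ is an integer and $a_{j+N}=a_j$, so that $N\ge2$. If $\sigma=\infty$, put $N=|\Xi|+2$.

After passing to a further subsequence, $v_k\to v$ and $\Theta_k\to0$ almost everywhere. By convergence in $W^{1,1}_{\rm loc}$ and Fubini's theorem, it may also be assumed that $u_{a,k}\to u_a$ locally uniformly on almost every horizontal and vertical line. Using such lines, choose rectangles
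$$
Q_j=[t_0,t_1]\times[y_j^-,y_j^+]\subseteq\Sigma_j\quad(0\le j\le N),\qquad
t_1>t_0+2,\quad \left|y_j^\pm-\left(j\pi\pm\frac\pi4\right)\right|<\frac1{10}.
$$
This may be done so that the lower side of $Q_j$ contains a point $\tau_j$, with real part greater than $t_0+2$, which is not a multiple point of any $F_k$ and at which $v_k\to v$ and $\Theta_k\to0$. Then $v(\tau_j)>3e^{t_0}$. For large $k$ the capture property gives $\xi_j\in\Xi$ with
\begin{equation}\label{link}
z_k(\tau_j)\in U(\xi_j,\delta_k),\qquad \delta_k=\exp(-2e^{t_0}L_k),
\end{equation}
and $\xi_j$ may be assumed independent of $k$. Since $F_k\to a_j$ uniformly on the connected set $\partial Q_j$, the singularity $\xi_j$ lies over $a_j$, and
\begin{equation}\label{frame}
z_k(\partial Q_j)\subseteq U(\xi_j,\varepsilon)\quad\hbox{for each fixed $\varepsilon>0$ and all large $k$.}
\end{equation}
In particular $\xi_j\ne\xi_{j+1}$.

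\begin{lem}\label{lower}
The limit $\sigma$ is finite, and $\xi_1,\ldots,\xi_N$ are distinct.
\end{lem}
\textit{Proof.} Choose $\varepsilon$ so that the sets $U(\xi,\varepsilon)$, $\xi\in\Xi$, are disjoint, and let $k$ be large. The image under $z_k$ of $\{t_0\}\times[y_1^-,y_N^-]$ is a simple circular arc $I$. The image of the lower side of $Q_j$ is a radial segment leading outwards from a point $x_j\in I$. Let $X_j$ be the union of this segment and $U(\xi_j,\delta_k)$. By (\ref{link}) and (\ref{frame}), the set $X_j$ is connected and unbounded, and lies in $U(\xi_j,\varepsilon)$. On $I$ one has
$$
\chi(f,a)\ge\exp(-(e^{t_0}+o(1))L_k)>\delta_k\qquad(a\in E).
$$
So near $I$ the set $X_j$ consists only of the radial segment.

Suppose that $\xi_i=\xi_j$, where $1\le i<j\le N$ and $(i,j)\ne(1,N)$. Then $j\ge i+2$. Choose $l\in\{i-1,j+1\}$ with $1\le l\le N$, and note that $\xi_{i+1}$ and $\xi_l$ both differ from $\xi_i$. Join $x_i$ to $x_j$ by a simple arc in $X_i\cup X_j$, and complete this with a subarc of $I$ to a Jordan curve $J$. The connected sets $X_{i+1}\setminus\{x_{i+1}\}$ and $X_l\setminus\{x_l\}$ do not meet $J$. They lie on opposite sides of it, because a circular arc joining them just outside $I$ crosses $J$ exactly once, transversally. This is impossible, as both sets are unbounded.

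Thus $\xi_1,\ldots,\xi_{N-1}$ are distinct, which rules out $\sigma=\infty$. Finally $\xi_N\ne\xi_1$, since $a_N=a_0\ne a_1$.
\hfill$\Box$
\vspace{.1in}

Since $N=2\sigma\ge\max\{2,2\beta\}$, the following lemma completes the proof of Theorem \ref{thmmain}.

\begin{lem}\label{upperlem}
Every transcendental singularity is one of $\xi_1,\ldots,\xi_N$.
\end{lem}
\textit{Proof.} For large $k$ the left sides of $Q_0$ and $Q_N$ have overlapping images under $z_k$, so $\xi_0=\xi_N$ by (\ref{frame}). Suppose that $\xi$ is a further singularity, lying over $b$. Choose $\varepsilon$ so that $U(\xi,\varepsilon)$ meets none of the $U(\xi_j,\varepsilon)$, and take an asymptotic path $\gamma\subseteq U(\xi,\varepsilon)$ for $\xi$. For large $k$ this path crosses the annulus corresponding to $t_0\le t\le t_1$, and it avoids every $z_k(\partial Q_j)$. Hence its pre-image contains a \textit{crossing} of one of the rectangles
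$$
R_j=[t_0,t_1]\times[y_j^+,y_{j+1}^-]\qquad(0\le j<N),
$$
that is, a simple arc in $R_j$ from the left side to the right side. It may be assumed that $j$ does not depend on $k$.

Let $A$ be a M\"obius transformation with $A(a_j)=0$ and $A(a_{j+1})=\infty$, and put $g_k=A\circ F_k$. On the strip formed by $\Sigma_j$, $\Sigma_{j+1}$ and their common boundary, the functions $v-2u_{a_j}$ and $v-2u_{a_{j+1}}$ are harmonic. By (\ref{lapk}), the function $g_k$ has $o(L_k)$ zeros and poles in each compact subset of this strip. Moreover, in $L^1_{\rm loc}$ on the strip,
$$
\frac{\log|g_k|}{L_k}\to u_{a_{j+1}}-u_{a_j}=(-1)^{j+1}\re e^\tau .
$$
On a rectangle slightly larger than $R_j$, write $g_k=q_k\exp(L_kH_k)$, where $H_k$ is analytic and $q_k$ is the product of the $o(L_k)$ factors $(\tau-\tau')^{\pm1}$ given by the zeros and poles. Then $L_k^{-1}\log|q_k|\to0$ in $L^1$, and so $H_k'\to(-1)^{j+1}e^\tau$ uniformly on $R_j$.

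Along a crossing which avoids $\tau'$, the argument of $\tau-\tau'$ changes by at most $3\pi$. This is clear if $\tau'\notin R_j$, and otherwise follows on extending the crossing by two horizontal rays. On the other hand, $(-1)^j\sin y>1/2$ on $R_j$, so the imaginary part of $(-1)^{j+1}e^\tau$ decreases along a crossing by more than $e^{t_1}/2-e^{t_0}>2e^{t_0}$. Consequently, for large $k$,
\begin{equation}\label{arg}
\arg g_k\ \hbox{ decreases by at least }\ e^{t_0}L_k
\end{equation}
between the ends of every crossing which avoids the zeros and poles of $g_k$.

If $b\notin\{a_j,a_{j+1}\}$, then $g_k$ tends uniformly to a finite non-zero constant on the crossing obtained from $\gamma$, and this contradicts (\ref{arg}). Suppose next that $b=a_j$. Choose a small $\mu>0$ such that the component $U$ of $\{|A\circ f|<\mu\}$ containing the tail of $\gamma$ lies in $U(\xi,\varepsilon)$. By excluding countably many values of $\mu$, it may be assumed that the level sets $|g_k|=\mu$ are smooth, avoid the corners of $R_j$, and meet its sides transversally. The set $R_j\cap z_k^{-1}(U)$ contains a crossing, and by (\ref{frame}) its closure does not meet the lower side of $R_j$. Its boundary therefore contains a crossing which separates the given one from the lower side, and which has $z_k^{-1}(U)$ on its left. Along this arc $|g_k|=\mu$, with smaller values on the left, so $\arg g_k$ increases. This again contradicts (\ref{arg}). The case $b=a_{j+1}$ is the same, using $\{|A\circ f|>1/\mu\}$ and the upper side of $R_j$.
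\hfill$\Box$

\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}

Let $f$ be as in Theorem \ref{thm1}. There is nothing to prove if $p=\rho=\infty$. Otherwise the set $\Xi$ of strong singularities is finite, either because $p<\infty$ or by Lemma \ref{dca}. For any $\beta$ with $1/2<\beta<\rho$, condition (\ref{small}) follows from (\ref{peak}) and (\ref{Lam}). Lemma \ref{cap1} and Theorem \ref{thmmain} then give $p=|\Xi|\ge\max\{2,2\beta\}$. Hence $\rho\le p/2<\infty$, and Lemma \ref{dca} gives $p\le2\rho$.
\hfill$\Box$
\vspace{.1in}

Now let $f$ be as in Theorem \ref{thm3}. All transcendental singularities are logarithmic, and so $\rho\ge p/2$. For $p\ge2$ this is the Denjoy-Carleman-Ahlfors theorem. For $p=1$ it holds because a logarithmic tract has an unbounded boundary curve \cite[Theorem 6.4]{Hay7}. Also $\lambda\le\rho$. If $\lambda<\beta<\rho$ then (\ref{small}) holds, and Lemma \ref{cap2} and Theorem \ref{thmmain} give $p\ge2\beta$. This proves (a). If $N_1(r)=o(T(r))$ then (\ref{small}) holds whenever $0<\beta<\rho$, by (\ref{peak}), and (b) follows in the same way.

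To prove (c), suppose that $S_f$ is transcendental and $\delta(\infty,S_f)>0$. Then $T(r,S_f)=O(m(r,S_f))$, so $m(r,S_f)\ne O(\log r)$ and $f$ has infinite order. Every multiple point is a pole of $S_f$, and the multiplicities are bounded. The lemma of the logarithmic derivative with two radii \cite[Lemma 2.3]{Hay2}, applied to $f$, $f'$ and $f''$, now gives, for $r$ large and $R>r$,
$$
N_1(r)=O(m(r,S_f))=O\left(\log T(R)+\log R+\log^+\frac1{R-r}\right).
$$
Take any $\beta>0$, and put $r=r_ke^{t/\sigma_k}$ and $R=re^{1/\sigma_k}$. By (\ref{peak}) the right-hand side is $O(\log T(r_k))$, so (\ref{small}) holds. Thus $p\ge2\beta$ for every $\beta$, which is a contradiction.
\hfill$\Box$

\section{The case of divergence}

This section proves Theorem \ref{thm2}. Call an entire function $F$ \textit{admissible} if $F'=Pe^Q$, where $P\not\equiv0$ and $Q$ are polynomials with $Q$ non-constant, and the zeros $c$ of $P$, repeated according to multiplicity, can be assigned distinct indices $n$ with $|c|>r_n$. The inductive step closes off each finite asymptotic tract of $F$, after first widening it to nearly the whole plane.

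\begin{lem}\label{close}
Let $F$ be admissible and let $R,K,\varepsilon>0$. Then there is an admissible $F_1$ such that $|F_1-F|<\varepsilon$ on $B(0,R)$, $|F_1|>K$ on a Jordan curve surrounding $B(0,R)$, and $|F_1'(\zeta)|>\exp\exp|\zeta|$ for some $\zeta$ with $|\zeta|>R$.
\end{lem}
\textit{Proof.} Let $m=\deg Q$, and let $\theta_1,\ldots,\theta_m$ be the directions in which the leading term of $Q$ is negative real. Integration by parts gives constants $a_j$ with
$$
F(z)-a_j\sim\frac{P(z)e^{Q(z)}}{Q'(z)}\quad\hbox{as }z\to\infty,\quad|\arg z-\theta_j|\le\frac\pi m .
$$
Choose $C>0$ with $e^C>2(K+\max|a_j|)$, and put $w_j=-\log(F-a_j)$. In slightly smaller sectors one has $w_j\sim-Q$ and $w_j'\sim-Q'$. Take $R_0>R$ large, with all zeros of $P$ in $B(0,R_0)$, and define
$$
W_j=\left\{z:\ |z|>R_0,\ |\arg z-\theta_j|<\frac{3\pi}{4m},\ \re w_j(z)>-C\right\}.
$$
These domains have disjoint closures in $\C$, and each meets every circle $|z|=r>R_0$ in a single arc. Moreover $|F|>K$ at all other points of such circles. The function $w_j$ maps $W_j$ conformally onto a Jordan domain $H_j$ on the sphere, which agrees near infinity with the half-plane $\re w>-C$. Fix a point $\zeta_j\in W_j$.

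\vspace{.1in}
\textit{Widening a tract.} Let $R_1$ be much larger than $R_0$. Let $W_j^*$ be any Jordan domain on the sphere which agrees with $W_j$ in $B(0,R_1)$, and with $\{\re\sqrt z>1\}$ near infinity. Let $w_j^*:W_j^*\to H_j$ be conformal, with $w_j^*(\zeta_j)=w_j(\zeta_j)$ and $w_j^*(\infty)=\infty$. Reflection at infinity shows that $w_j^*(z)/\sqrt z$ has a finite positive limit. Hence there exists $b_j>0$, depending on $W_j^*$, with
\begin{equation}\label{far}
|(w_j^*)^{-1}(x)|\ge2(x/b_j)^2\quad\hbox{for all large positive }x.
\end{equation}

Furthermore, as $R_1\to\infty$, and whatever the choice of $W_j^*$,
\begin{equation}\label{near}
w_j^*\to w_j\quad\hbox{in $C^1$ on }\ \overline{W_j}\cap\{2R_0\le|z|\le4R_0\}.
\end{equation}
To see this, identify $H_j$ with the unit disc so that $w_j(\zeta_j)$ and $\infty$ correspond to $0$ and $1$. The crosscut $W_j\cap\{|z|=R_1/2\}$ has small harmonic measure at $\zeta_j$. Under both $w_j$ and $w_j^*$ its image separates $0$ from $1$, and so lies close to $1$. By reflection, the maps $w_j^*\circ w_j^{-1}$ extend to conformal maps between domains which exhaust the sphere punctured at $1$. Any limit is a M\"obius transformation which preserves the disc and fixes $0$ and $1$, and so is the identity. This proves (\ref{near}).

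\vspace{.1in}
\textit{Closing a tract.} Once $W_j^*$ has been chosen, put
$$
\Pi_j(w)=\prod_{n=n_1}^{n_2}\left(1-\frac{w}{b_j\sqrt{r_n}}\right),
$$
where $n_2$ is the least integer with $\sum_{n=n_1}^{n_2}r_n^{-1/2}\ge b_j$. It exists because $\sum r_n^{-1/2}$ diverges. As $n_1\to\infty$, these polynomials converge locally uniformly to $e^{-w}$. Take $n_1$ greater than all indices already used, and so large that $|\Pi_j(w)-e^{-w}|<1/R_1$ for $|w|\le R_1$ and (\ref{far}) applies for $x\ge b_j\sqrt{r_{n_1}}$. The critical points of $\Pi_j$ interlace its zeros. By (\ref{far}), the critical points $c$ of $\Pi_j\circ w_j^*$ can therefore be assigned distinct indices $n\in[n_1,n_2]$ with $|c|\ge2r_n$.

On the line $\re w=-C$ one has $|\Pi_j(w)|\ge\Pi_j(-C)>e^C/2$. Choose $\ell_j$ so large that $|\Pi_j|>e^C$ on $|w|=\ell_j$, and that
$$
Y_j=\{z\in W_j^*:|w_j^*(z)|<\ell_j\}
$$
is a bounded Jordan domain containing $W_j\cap B(0,R_1)$.

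Make these choices successively for $j=1,\ldots,m$. At stage $j$, form $W_j^*$ by joining $W_j\cap B(0,R_1)$ to the part of $\{\re\sqrt z>1\}$ outside a very large disc. The join is a thin channel which, apart from its initial arc, avoids the closure of $B(0,R_1)\cup Y_1\cup\ldots\cup Y_{j-1}$. Such a channel exists because this closure is a closed Jordan region. Then the $Y_j$ have disjoint closures, and $O=B(0,2R_0)\cup\bigcup Y_j$ is a Jordan domain.

\vspace{.1in}
\textit{Gluing.} Fix a smooth function $\phi:\C\to[0,1]$ equal to $0$ for $|z|\le3R_0$ and to $1$ for $|z|\ge4R_0$. Define $\widetilde F=F$ on $B(0,2R_0)$, and
$$
\widetilde F=(1-\phi)F+\phi\,(a_j+\Pi_j\circ w_j^*)\quad\hbox{on }Y_j .
$$
By (\ref{near}), $\widetilde F-F\to0$ in $C^1$ on $\overline O\cap\{|z|\le4R_0\}$ as $R_1\to\infty$. So for large $R_1$ one has $|\widetilde F|>K$ on $\partial O$. Moreover, $\widetilde F$ is quasiregular, and its only critical points are those of $F$ and of the $\Pi_j\circ w_j^*$. Its complex dilatation is supported in $|z|\le4R_0$ and tends uniformly to $0$.

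Extend this dilatation by zero, and let $\psi(z)=z+O(1/z)$ be the quasiconformal homeomorphism of $\C$ with that dilatation \cite{Ahl2}. Then $\psi(z)-z\to0$ uniformly on $\C$, and $F^*=\widetilde F\circ\psi^{-1}$ is analytic on $\psi(O)$. Fix $R_1$ so large that $|F^*-F|<\varepsilon/2$ on $B(0,R)$, and that each critical point $c$ of $F^*$ satisfies $|c|>r_n$ for its assigned index $n$. Choose a Jordan domain $O'$, relatively compact in $\psi(O)$, which contains these critical points and the closure of $B(0,R)$, and on whose boundary $|F^*|>K$.

On $\psi(O)$ write $(F^*)'=P_1e^q$, with $P_1$ a polynomial whose zeros lie in $O'$ and $q$ analytic. Take a point $\zeta$ outside the closure of $\psi(O)$. By Runge's theorem there is a non-constant polynomial $Q_1$ which approximates $q$ as closely as desired on a neighbourhood of $\overline{O'}$, and which has $\re Q_1(\zeta)$ as large as desired. The function
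$$
F_1(z)=F^*(0)+\int_0^zP_1(x)e^{Q_1(x)}\,dx
$$
then has the required properties.
\hfill$\Box$
\vspace{.1in}

To prove Theorem \ref{thm2}, start with $e^z$ and apply Lemma \ref{close} repeatedly. At stage $k$ take $K=k$, and take $R>k$ so large that $B(0,R)$ contains all curves and points obtained earlier. If the successive values of $\varepsilon$ are small enough, the functions converge locally uniformly to an entire function $f$, and the inequalities on these curves and at these points persist. Thus $f$ has infinite order, and there are Jordan curves $J_k$ surrounding $B(0,k)$ on which $|f|>k$.

By Hurwitz's theorem, the number of critical points of $f$ in $B(0,r)$ is at most the number of $n$ with $r_n<r$. This gives $|c_n|\ge r_n$. Every neighbourhood of a transcendental singularity is unbounded and connected, and so meets $J_k$ for all large $k$. Hence the singularity lies over $\infty$, and the neighbourhood contains $J_k$ for all large $k$. There is therefore at most one transcendental singularity, and by Iversen's theorem there is exactly one.
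\hfill$\Box$
\vspace{.1in}

\noindent
\textit{Remark.} The choice $r_n=n^2$ gives a function with $\lambda\le1/2$, $p=1$ and $\rho=\infty$. So the formula in Theorem \ref{thm3}(a) fails for general meromorphic functions with $p<\infty$.

\end{document}
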